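# Random permutations in composite coordinate descent: matching rates for SDCA and the Lasso, and a counterexample in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordinate descent is usually analysed with independently sampled coordinates, but it is often run with a fresh random permutation in each epoch. Li and Sun recently proved that the two orders have the same complexity on smooth unconstrained problems. We settle the question for problems with constraints or nonsmooth terms.

For a convex quadratic plus any block-separable convex function, permutations match the guarantees for independent sampling up to an absolute constant. This covers the Lasso, the SVM dual, and stochastic dual coordinate ascent with permutations (SDCA-Perm). For a general smooth part the statement is false. We give a box-constrained problem with coordinate condition number at most 3 on which permutations need $\Omega(n^{1/5}/\log n)$ epochs to halve the error, while independent sampling needs $O(1)$.

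The upper bound uses the permutation coupling that Jain, Nagaraj and Netrapalli introduced for SGD without replacement.

## 1. The problem and previous results

Consider
$$\min_x\ F(x)=f(x)+\Psi(x),\qquad \Psi(x)=\sum_{j=1}^n\psi_j(x_j).$$
The blocks $x_j$ lie in Euclidean spaces, and each $\psi_j$ is proper, closed and convex. The function $f$ is convex and differentiable. There are matrices $M_j\succ0$ such that adding $d$ to block $j$ increases $f$ by at most $\langle\nabla_jf(x),d\rangle+\frac12\langle d,M_jd\rangle$. Write $\|x\|_M^2=\sum_j\langle x_j,M_jx_j\rangle$.

The standard update of block $j$ is
$$x_j\leftarrow\arg\min_u\Big\{\langle\nabla_jf(x),u-x_j\rangle+\tfrac12\langle u-x_j,M_j(u-x_j)\rangle+\psi_j(u)\Big\}.\tag{1}$$

**RCD** picks $j$ uniformly and independently at each step. **RPCD** works in epochs, updating each block once per epoch in a fresh uniformly random order.

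**Independent sampling.** Define the Moreau envelope gap
$$\mathcal G(x)=F(x)-\min_z\big\{F(z)+\tfrac12\|z-x\|_M^2\big\}.$$
Extending Nesterov [1], Richtárik and Takáč [2] showed that one RCD step satisfies
$$\mathbb E F(x^+)\le F(x)-\mathcal G(x)/n.\tag{2}$$
Shalev-Shwartz and Zhang [3] proved corresponding duality-gap bounds for SDCA, which is RCD on the dual of regularized loss minimization.

**Permutations.** The dual SVM solver of LIBLINEAR uses permutations [4]. Shalev-Shwartz and Zhang also recommend a permuted variant, SDCA-Perm, for practice, but their theorems require independent sampling. Wang, Wang and Srebro [5] point out the lack of theory for it. Sun, Luo and Ye [6] conjectured that RPCD may be as fast as RCD. To our knowledge, the best results are the following.

- **Smooth unconstrained problems.** For $\Psi=0$, scalar blocks and $\mu$-strongly convex $f$ in $\|\cdot\|_M$, Li and Sun [7] proved that RPCD needs $\Theta(\mu^{-1}\log(1/\varepsilon))$ epochs, matching RCD. This setting excludes the Lasso and the duals of the hinge, squared hinge and logistic losses.
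- **Composite problems.** The best general bounds are those valid for every order, due to Sun and Hong [8] and Li et al. [9]. Even for quadratic $f$ they scale with the global smoothness constant, which can be $n$ times the block constant. An order-independent analysis must lose a polynomial factor, since the cyclic method can be of order $n^2$ times slower than RCD [10].

## 2. Results

Every convex quadratic can be written as $f(x)=\frac12\|Bx\|^2$, with $Bx=\sum_jB_jx_j$, after moving its affine part into $\Psi$. The condition on $M_j$ becomes $M_j\succeq B_j^\top B_j$. When equality holds, (1) is exact block minimization. Let $x^k$ be the RPCD iterate after $k$ epochs, with $x^0\in\operatorname{dom}\Psi$.

**Theorem 1.** If $f(x)=\frac12\|Bx\|^2$, then
$$\mathbb E F(x^2)\le F(x^0)-\tfrac1{30}\,\mathcal G(x^0).$$

We also control duality gaps. Put
$$P(w)=\tfrac12\|w\|^2+\Psi^*(-B^\top w),$$
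so that $F(x)+P(Bx)$ is the Fenchel duality gap at $x$. Assume that $F$ attains its minimum $F^*$, and let $e_k=\mathbb EF(x^k)-F^*$. Let $g_k$ be the expected duality gap, averaged over the $n$ consecutive iterates starting at $x^k$. Write $\log_+=\max(\log,0)$.

**Theorem 2.** In the setting of Theorem 1, measure distances and strong convexity in $\|\cdot\|_M$.

(a) If $F$ is $\mu$-strongly convex and $\theta=\mu/(1+\mu)$, then
$$e_{2k}\le(1-\theta/30)^ke_0.$$
If $\Psi$ itself is $\mu$-strongly convex, then also $g_k\le30e_k/\theta$.

(b) Suppose every $x$ with $F(x)\le F(x^0)$ is within distance $R>0$ of a minimizer. With $k_0=\lceil30\log_+(2e_0/R^2)\rceil$,
$$e_{2(k_0+N)}\le\frac{60R^2}{N+60}\qquad(N\ge0).$$
If $\operatorname{dom}\Psi$ has diameter at most $R$ and $N\ge60$, then the mean of $g_k$ over the $2N$ indices starting at $2(k_0+N)$ is at most $60R^2/N$.

Now consider
$$\min_\beta\ \frac1n\sum_j\ell_j(\xi_j^\top\beta)+\frac\lambda2\|\beta\|^2.$$
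As in [3], the losses are convex, $\ell_j\ge0$, $\ell_j(0)\le1$ and $\|\xi_j\|\le1$. We take $\xi_j\ne0$, since a zero example decouples.

**Corollary 3.** For $\varepsilon\le\frac12$, SDCA-Perm started at zero reaches expected duality gap $\varepsilon$ within the following number of coordinate updates. The output is a tail average or a random tail iterate.

| Losses | Updates |
|---|---|
| $(1/\gamma)$-smooth | $O\Big(\big(n+\frac1{\lambda\gamma}\big)\log\frac{1+1/(\lambda\gamma n)}{\varepsilon}\Big)$ |
| $L$-Lipschitz | $O\Big(n+n\log_+\frac{\lambda n}{L^2}+\frac{L^2}{\lambda\varepsilon}\Big)$ |

Up to absolute constants, these are the bounds of [3, Theorems 1 and 2] for independent sampling.

The RCD bound (2) holds for all smooth convex $f$, so one might expect a common generalization of Theorem 1 and [7]. The next theorem rules this out.

**Theorem 4.** For infinitely many $n$ there is a 1-strongly convex $f:\mathbb R^n\to\mathbb R$, with each $\partial_jf$ 3-Lipschitz in coordinate $j$, that has the following properties. Minimize $f$ over $[0,1]^n$ from the origin, and let $f^*$ be the minimum.

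- RCD with step $1/3$ has expected error at most $(1-\frac1{4n})^T(f(0)-f^*)$ after $T$ updates.
- Run RPCD with projected gradient steps of any fixed size $\eta\in(0,\frac13]$, or with exact coordinate minimization. With probability $1-o(1)$, its error stays at least $\frac12(f(0)-f^*)$ for $\Omega(n^{1/5}/\log n)$ epochs.

**Method and credit.** Jain, Nagaraj and Netrapalli [11] control the bias of SGD without replacement by coupling two nearly identical permutations. Gradient steps are nonexpansive, so the two trajectories stay close. Liu [12] and Chen and Zhang [13] refined this coupling for SGD, replacing a uniform gradient bound by the actual step lengths.

We apply the idea to coordinate descent through the vector $w=Bx$. This variable is familiar from the link between coordinate descent and Dykstra's algorithm [14]. In it, one RPCD epoch is exactly one pass of SGD without replacement on smooth convex functions, even when $\Psi$ is nonsmooth. These functions change between epochs, so we also need to compare two consecutive epochs. Measuring a permuted epoch against a Moreau envelope gap follows [7], whose proof is a different, inductive argument.

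## 3. The coupling lemma

Let $\varphi\ge0$ be convex with 1-Lipschitz gradient, and let $Tw=w-\nabla\varphi(w)$. By cocoercivity, $T$ is nonexpansive. Moreover,
$$\|\nabla\varphi(w)\|^2\le2\varphi(w),\tag{3}$$
$$\varphi(w)\le2\varphi(v)+\|w-v\|^2,\tag{4}$$
$$\|Tw-v\|^2\le\|w-v\|^2+2\varphi(v).\tag{5}$$
Inequality (3) follows from $0\le\varphi(Tw)\le\varphi(w)-\frac12\|\nabla\varphi(w)\|^2$. For (4), use smoothness at $v$, Young's inequality and (3). For (5), expand the square and use convexity and (3).

Take $n$ such functions $\varphi_j$, with maps $T_j$ and sum $\Phi$. Fix $w_0$, let $\sigma$ be a uniform permutation, and put
$$w_t=T_{\sigma(t)}w_{t-1},\qquad a_t=\mathbb E\varphi_{\sigma(t)}(w_{t-1}),\qquad a=\sum_{t=1}^na_t.$$

**Lemma 5.** For $1\le m\le n$, $0\le t\le n$ and any fixed $v$,
$$\sum_{s=0}^{m-1}\mathbb E\Phi(w_s)\le(n+2m)\,a,\tag{6}$$
$$\frac1n\sum_{s=0}^{n-1}\mathbb E\|w_n-w_s\|^2\le2a,\tag{7}$$
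$$\mathbb E\|w_t-v\|^2\le\|w_0-v\|^2+\frac{2t}n\Phi(v).\tag{8}$$

*Proof.* Fix $t<n$. Given the first $t$ entries of $\sigma$, the remaining entries are exchangeable. Hence
$$\mathbb E\varphi_{\sigma(s)}(w_t)=a_{t+1}\qquad(s>t).\tag{9}$$

Now let $s\le t$. Form $\sigma'$ by moving the entry in position $s$ to position $t$ and shifting entries $s+1,\dots,t$ one place left. Then $\sigma'$ is uniform and $\sigma'(t)=\sigma(s)$. Let $w'$ be its trajectory.

The points $w_t$ and $w'_{t-1}$ arise from $w_s$ and $w_{s-1}$, respectively, by applying the same maps $T_{\sigma(s+1)},\dots,T_{\sigma(t)}$. Nonexpansiveness and (3) give
$$\|w_t-w'_{t-1}\|^2\le\|w_s-w_{s-1}\|^2\le2\varphi_{\sigma(s)}(w_{s-1}).$$
By (4),
$$\mathbb E\varphi_{\sigma(s)}(w_t)\le2\,\mathbb E\varphi_{\sigma'(t)}(w'_{t-1})+2a_s=2a_t+2a_s.$$
Summing over all positions $s$, with $a_0=0$,
$$\mathbb E\Phi(w_t)\le(n-t)a_{t+1}+2ta_t+2\sum_{s\le t}a_s.$$
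Now sum over $0\le t<m$. For $1\le r\le m$, the coefficient of $a_r$ is at most $(n-r+1)+2r+2(m-r)\le n+2m$. This proves (6).

Iterating (5) from time $t$ with $v=w_t$ gives $\|w_n-w_t\|^2\le2\sum_{s>t}\varphi_{\sigma(s)}(w_t)$. By (9), the right side has expectation $2(n-t)a_{t+1}$. This proves (7). Iterating (5) from time $0$ with $v$ fixed proves (8). ∎

## 4. An RPCD epoch is a pass of SGD without replacement

In Sections 4–6, $f(x)=\frac12\|Bx\|^2$. After the change of variables $x_j\mapsto M_j^{1/2}x_j$, we may assume $M_j=I$ and $\|B_j\|\le1$.

For $x\in\operatorname{dom}\Psi$, define
$$\varphi_{x,j}(w)=\max_d\Big\{-\langle w,B_jd\rangle+\psi_j(x_j)-\psi_j(x_j+d)-\tfrac12\|d\|^2\Big\}.$$
The maximizer is $d_j(w)=\operatorname{prox}_{\psi_j}(x_j-B_j^\top w)-x_j$.

The function $\varphi_{x,j}$ is a maximum of affine functions, hence convex. Its gradient is $-B_jd_j(w)$, which is 1-Lipschitz because proximal maps are nonexpansive. The maximand is 1-strongly concave in $d$ and vanishes at $d=0$, so
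$$\varphi_{x,j}(w)\ge\tfrac12\|d_j(w)\|^2\ge0.$$

Consider an epoch that starts at $x$. When block $j$ is selected, it still has the value $x_j$. If $w$ is the image of the current iterate under $B$, then (1) adds $d_j(w)$ to that block. Therefore
$$w\leftarrow w+B_jd_j(w)=w-\nabla\varphi_{x,j}(w).$$
Since $\|B_jd\|\le\|d\|$, this step decreases $F$ by at least $\varphi_{x,j}(w)$.

Thus Lemma 5 applies with $w_0=Bx$. If the epoch ends at $y$, then $w_n=By$ and
$$F(x)-F(y)\ \ge\ \sum_{t=1}^n\varphi_{x,\sigma(t)}(w_{t-1})\ \ge\ \tfrac12\|x-y\|^2.\tag{10}$$
In particular, $a\le\mathbb E[F(x)-F(y)]$.

To describe $\Phi_x=\sum_j\varphi_{x,j}$, put
$$\begin{aligned}h_{x,w}(z)&=\langle w,B(x-z)\rangle+\Psi(x)-\Psi(z)\\&=F(x)-F(z)+\tfrac12\|w-Bz\|^2-\tfrac12\|w-Bx\|^2.\end{aligned}\tag{11}$$
This function is concave in $z$ and vanishes at $z=x$. By separability,
$$\Phi_x(w)=\max_z\big\{h_{x,w}(z)-\tfrac12\|z-x\|^2\big\}.\tag{12}$$
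Define
$$V_x(w)=\Phi_x(w)+\tfrac12\|w-Bx\|^2.$$
Equations (11) and (12) give
$$V_x(w)\ge\mathcal G(x)\qquad\text{for every }w.\tag{13}$$

Lemma 5 controls the first term of $V_x$ along the epoch. The second term needs more, because $n$ small steps can add up to a large displacement of $w$. We show that a large displacement forces progress in this epoch or the next.

## 5. Comparing two epochs

**Lemma 6.** Let $x,y\in\operatorname{dom}\Psi$ satisfy $\Delta:=F(x)-F(y)\ge\frac12\|x-y\|^2$. Define the affine function
$$\Lambda(w)=\tfrac12\|w-Bx\|^2-\tfrac12\|w-By\|^2.$$
Then, for every $w$,
$$\Lambda(w)-2\Delta\ \le\ \Phi_y(w)\ \le\ \Lambda(w)+2\Phi_x(w).$$

*Proof.* By (11), $h_{y,w}(z)=h_{x,w}(z)+\Lambda(w)-\Delta$. Taking $z=x$ in formula (12) for $\Phi_y$ gives the lower bound.

For the upper bound, use
$$\tfrac12\|z-y\|^2\ge\tfrac14\|z-x\|^2-\tfrac12\|x-y\|^2\ge\tfrac14\|z-x\|^2-\Delta.$$
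It follows that
$$\Phi_y(w)\le\Lambda(w)+\max_z\big\{h_{x,w}(z)-\tfrac14\|z-x\|^2\big\}.$$
For $z'=(x+z)/2$, concavity gives
$$h_{x,w}(z)-\tfrac14\|z-x\|^2\le2\big(h_{x,w}(z')-\tfrac12\|z'-x\|^2\big)\le2\Phi_x(w).\qquad∎$$

**Proposition 7.** Run two epochs $x\to y\to y'$. Let $w_0,\dots,w_n$ be the images under $B$ of the iterates of the first epoch. Then
$$\frac1n\sum_{t=0}^{n-1}\mathbb EV_x(w_t)\le30\,\mathbb E[F(x)-F(y')].$$

*Proof.* Put $A=\mathbb E[F(x)-F(y)]$ and $A'=\mathbb E[F(y)-F(y')]$. Let $u=w_\tau$, where $\tau$ is uniform on $\{0,\dots,n-1\}$ and independent of both permutations. Define $S,D\ge0$ by
$$S^2=\mathbb E\|u-Bx\|^2,\qquad D^2=\mathbb E\|u-By\|^2.$$
By (6) with $m=n$, (7) and (10),
$$\mathbb E\Phi_x(u)\le3A,\qquad D^2\le2A.\tag{14}$$
By (10), Lemma 6 applies to every realization of $y$. Also $\mathbb E\Lambda(u)=(S^2-D^2)/2$.

Let $m=\lceil n/8\rceil$, and let $\tau'$ be independent and uniform on $\{0,\dots,m-1\}$. Let $v$ be the image under $B$ of the iterate after $\tau'$ steps of the second epoch. Conditionally on the first permutation and on $\tau$, the points $y$ and $u$ are fixed, so Lemma 5 applies to the second epoch. Inequality (6) gives
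$$\mathbb E\Phi_y(v)\le(n/m+2)A'\le10A'.\tag{15}$$

Since $\mathbb E[2\tau'/n]=(m-1)/n\le\frac18$, inequality (8), the upper bound of Lemma 6 and (14) give
$$H^2:=\mathbb E\|v-u\|^2\le D^2+\tfrac18\mathbb E\Phi_y(u)\le2A+\tfrac18\big(\tfrac12S^2+6A\big)\le\tfrac1{16}S^2+3A.\tag{16}$$

Next, $\Lambda(u)-\Lambda(v)=\langle u-v,By-Bx\rangle$. By the Cauchy–Schwarz, Minkowski and Young inequalities, followed by (14) and (16),
$$\mathbb E[\Lambda(u)-\Lambda(v)]\le H(S+D)\le\big(2H^2+\tfrac18S^2\big)+\tfrac12(H^2+D^2)\le\tfrac9{32}S^2+\tfrac{17}2A.$$
The lower bound of Lemma 6 and (15) give $\mathbb E\Lambda(v)\le10A'+2A$. Therefore
$$\tfrac12S^2=\tfrac12D^2+\mathbb E\Lambda(u)\le\tfrac9{32}S^2+\tfrac{23}2A+10A'.$$
Rearranging,
$$\tfrac12S^2\le\tfrac{16}7\big(\tfrac{23}2A+10A'\big)\le27(A+A').$$
Finally, $\mathbb EV_x(u)=\mathbb E\Phi_x(u)+\frac12S^2\le30(A+A')$. ∎

**Theorem 1 follows from Proposition 7 and (13).** ∎

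## 6. Rates and duality gaps

**Proof of Theorem 2.**

*Function values.* Theorem 1, applied conditionally on $x^k$, gives
$$e_{k+2}\le e_k-\tfrac1{30}\mathbb E\mathcal G(x^k).$$
In the definition of $\mathcal G(x)$, take $z=x+\theta(x^*-x)$, where $x^*$ is the nearest minimizer.

In case (a), $\theta^2=\mu\theta(1-\theta)$, so strong convexity gives $\mathcal G(x)\ge\theta(F(x)-F^*)$. This proves the linear rate.

In case (b), convexity gives, for every $\theta\in[0,1]$,
$$e_{k+2}\le e_k-\tfrac1{30}\big(\theta e_k-\tfrac12\theta^2R^2\big).$$
With $\theta=1$ we obtain $e_{2k_0}\le\frac12R^2+(29/30)^{k_0}e_0\le R^2$. From then on take $\theta=e_k/R^2$, which gives $e_{k+2}\le e_k-e_k^2/(60R^2)$. While the errors are positive, this implies $1/e_{k+2}\ge1/e_k+1/(60R^2)$. The stated bound follows.

*Duality gaps.* By the definition of the conjugate,
$$F(x)+P(w)=\tfrac12\|w-Bx\|^2+\sup_zh_{x,w}(z).\tag{17}$$
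Suppose $\Psi$ is $\mu$-strongly convex, allowing $\mu=0$. For $z\in\operatorname{dom}\Psi$ and $\theta\in[0,1]$, inserting $x+\theta(z-x)$ into (12) gives
$$\Phi_x(w)\ge\theta h_{x,w}(z)+\tfrac12\big(\mu\theta(1-\theta)-\theta^2\big)\|z-x\|^2.$$

In case (a) the last term vanishes, so (17) gives $V_x(w)\ge\theta(F(x)+P(w))$. Since $F$ does not increase during an epoch, Proposition 7 yields
$$\theta g_k\le30(e_k-e_{k+2})\le30e_k.$$

In case (b), the same argument with $\mu=0$ gives
$$\theta g_k\le30(e_k-e_{k+2})+\tfrac12\theta^2R^2.$$
Over the stated $2N$ indices, the differences $e_k-e_{k+2}$ sum to at most $2e_{2(k_0+N)}\le120R^2/N$. The mean $\bar g$ therefore satisfies
$$\theta\bar g\le1800R^2/N^2+\tfrac12\theta^2R^2.$$
Take $\theta=60/N$. ∎

**Proof of Corollary 3.** The negative of the SDCA dual objective is $F(\alpha)=\frac12\|B\alpha\|^2+\Psi(\alpha)$, where
$$B_j=\frac{\xi_j}{\sqrt\lambda\,n},\qquad\psi_j(\alpha_j)=\frac1n\ell_j^*(-\alpha_j).$$
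Its exact coordinate step is (1) with $M_j=\|\xi_j\|^2/(\lambda n^2)$. Its primal iterate is $\beta=B\alpha/\sqrt\lambda$, and $P(B\alpha)$ is the primal objective at $\beta$. The assumptions on the losses give $F(0)\le0$ and $F^*\ge-P(0)\ge-1$. Hence $e_0\le1$.

For $(1/\gamma)$-smooth losses, each $\ell_j^*$ is $\gamma$-strongly convex. Thus $\Psi$ is $\lambda\gamma n$-strongly convex in $\|\cdot\|_M$, and Theorem 2(a) applies.

For $L$-Lipschitz losses, $\operatorname{dom}\ell_j^*\subseteq[-L,L]$. Apply Theorem 2(b) with $R^2=4L^2/(\lambda n)$ and $N=\max\{60,\lceil60R^2/\varepsilon\rceil\}$.

These bounds apply to a random tail iterate. They pass to the tail average because the duality gap is convex in $\alpha$. ∎

## 7. Proof of Theorem 4

The objective rewards increasing a sum $X$ of $m$ coordinates. Whenever $X$ passes a new threshold, a large group of auxiliary coordinates receives a tiny incentive to move. Together they quickly activate a penalty that blocks $X$. RCD can undo their moves at any time, whereas RPCD must wait for the next epoch.

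### The function

For a large integer $m$, set
$$r=\lceil\log_2(15m^6)\rceil,\qquad K=\Big\lfloor\frac m{4(r+7)}\Big\rfloor,\qquad N=14m^4,\qquad c_k=(k-1)(r+7).$$
The variables are $z=(x,y)$, with coordinates $x_i$ for $i\le m$ and $y_{kj}$ for $k\le K$, $j\le N$. The dimension is $n=m+KN\le15m^5$, so $K=\Omega(n^{1/5}/\log n)$. Call $(y_{kj})_j$ *group $k$*, and put
$$X=\sum_ix_i,\qquad Y_k=\sum_jy_{kj},\qquad s_k=X-c_k+Y_k-m.$$

Let $\rho$ be the convex function with $\rho(0)=0$ and $\rho'(t)=\min\{1,t_+\}$. Then $0\le\rho(t)\le t_+$. For $s\in\mathbb R^K$, let
$$W(s)=\max_{p\ge0}\Big\{\langle p,s\rangle-\tfrac12\|p\|^2-\tfrac12\Big(\sum_kp_k\Big)^2\Big\}.$$
This function is convex and nonnegative, and it vanishes when $s\le0$. Its gradient is the unique maximizer $p$. With $\Pi=\sum_kp_k$, optimality gives $p_k=(s_k-\Pi)_+$. Since $\Pi\ge p_k\ge s_k-\Pi$,
$$\Pi\ge s_k/2\ \text{ for all }k,\qquad p_k=0\ \text{ if }s_k\le0.\tag{18}$$
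Adding the optimality inequalities at two points $s,s'$ gives
$$\|p-p'\|^2+(\Pi-\Pi')^2\le\langle p-p',s-s'\rangle.$$
Hence changing one $s_k$ by $t$ changes $p_k$ by at most $|t|$. Changing every $s_k$ by the same $t$ changes $\Pi$ by at most $|t|$.

Define the 1-strongly convex function
$$f(z)=\tfrac12\|z\|^2-2X+W(s)+\frac1m\sum_{k=1}^K\rho\big(X-c_k-Y_k/m\big).$$
Its partial derivatives are
$$\partial_{x_i}f=x_i-2+\Pi+\frac1m\sum_k\rho'(X-c_k-Y_k/m),$$
$$\partial_{y_{kj}}f=y_{kj}+p_k-\frac1{m^2}\rho'(X-c_k-Y_k/m).$$
Their Lipschitz constants in their own coordinates are at most $2+K/m$ and $2+m^{-3}$. Both are at most 3.

With $M_j=3$, the strong convexity constant in $\|\cdot\|_M$ is at least $1/3$. As in Section 6, this gives $\mathcal G\ge\frac14(f-f^*)$ on the box. The RCD claim follows from (2).

### Single updates

Put $\delta=2\eta$ for projected gradient steps and $\delta=1$ for exact minimization. In both cases $\delta\le1$, and the following hold on the box.

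**(U1)** An $x$-update increases $X$ by at most $\delta$. It does not increase $X$ if some $s_k\ge4$.

This follows from $\partial_{x_i}f\ge\Pi-2$, (18), and the box constraint.

**(U2)** If $X\le c_k$, a coordinate $y_{kj}=0$ stays zero when updated.

Indeed, its partial derivative is $p_k\ge0$.

**(U3)** If $X\ge c_k+2$ and $s_k\le0$, updating a coordinate $y_{kj}=0$ raises it to at least $\delta/(3m^2)$.

Here $Y_k\le m$, so $\rho'(X-c_k-Y_k/m)=1$. Also $p_k=0$, so the partial derivative is $-1/m^2$. A gradient step moves the coordinate by $\eta/m^2$. Exact minimization moves it by at least $1/(3m^2)$, by the Lipschitz bound.

### A likely event

Put $q=6m^3$. Let $E_k$ be the event that, in the permutation of epoch $k$, every interval containing at least $r$ of the $x$-coordinates contains at least $q$ coordinates of group $k$.

Consider the induced uniform order of these $m+N$ coordinates. If $E_k$ fails, some window of $q+r$ consecutive positions in this order contains at least $r$ of the $x$-coordinates. A union bound and $\binom{q+r}r\le(q+1)^r$ give
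$$\Pr(E_k^c)\le(m+N)\binom{q+r}{r}\Big(\frac m{m+N}\Big)^r\le15m^4\,2^{-r}\le m^{-2}.$$
So $E_1,\dots,E_K$ all hold with probability at least $1-1/m$. Assume from now on that they do.

### At most one threshold per epoch

**Claim.** For $0\le k\le K$, we have $X\le c_{k+1}$ throughout the first $k$ epochs.

*Proof.* For $k=0$, we have $X=0=c_1$. Assume the claim for $k-1$. By (U2), group $k$ is zero at the start of epoch $k$. Each of its coordinates is updated just once in that epoch, starting from zero. Hence $Y_k$ is nondecreasing during the epoch.

If $X$ never exceeds $c_k+r+2$ in this epoch, we are done. Otherwise, let $t_2$ be the first time it does. Let $t_1<t_2$ be the last earlier time at which $X<c_k+2$.

The updates $t_1+1,\dots,t_2$ increase $X$ by more than $r$ in total. By (U1), they include more than $r/\delta$ updates of $x$-coordinates. This interval therefore contains $\lfloor1/\delta\rfloor\ge1/(2\delta)$ disjoint subintervals, each with $r$ such updates. By $E_k$, it contains at least $q/(2\delta)=3m^3/\delta$ updates of group $k$. Each of these is applied at a state with
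$$c_k+2\le X\le c_k+r+2.$$

Suppose that $Y_k\le m-r-2$ at time $t_2$. By monotonicity of $Y_k$, we would have $s_k\le0$ at all those states. Then (U3) would give
$$Y_k\ge\frac{3m^3}\delta\cdot\frac\delta{3m^2}=m,$$
a contradiction. Hence $Y_k>m-r-2$ from time $t_2$ to the end of the epoch.

During that period, $X\ge c_k+r+6$ implies $s_k\ge4$, and then $X$ cannot increase by (U1). At time $t_2$ we have $X\le c_k+r+3$, and each step adds at most 1. Thus $X\le c_k+r+7=c_{k+1}$ throughout the epoch. ∎

### Conclusion

We have $f(0)=0$. At the point with all $x_i=1$ and $y=0$, every $s_k$ is nonpositive. Therefore
$$f^*\le\tfrac m2-2m+K\le-m.$$
By the claim, every iterate of the first $K$ epochs satisfies
$$f(z)\ge-2X\ge-2K(r+7)\ge-\tfrac m2\ge\tfrac12f^*.$$
This says that $f(z)-f^*\ge\frac12(f(0)-f^*)$, and Theorem 4 is proved. ∎

## 8. Summary

The table shows whether RPCD always attains the RCD guarantee up to an absolute constant.

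| | $\Psi=0$ | Separable convex $\Psi$ |
|---|---|---|
| Quadratic $f$ | Yes [7] | **Yes** (Theorems 1 and 2) |
| Smooth convex $f$ | Yes [7] | **No** (Theorem 4) |

We do not claim that the constant 30 or the exponent $1/5$ is optimal. Where both results apply, the constant of [7] is better than ours.
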